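\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Simpler Reduction from $k$-Clique to Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Abboud, Fischer and Shechter showed that a combinatorial triangle detection algorithm with polylogarithmic savings yields a combinatorial $k$-clique algorithm that saves a further factor of $(\log n/\log\log n)^{k-3}$. Their proof nests a divide-and-conquer algorithm inside an induction on $k$.

We give a short proof that needs neither. It sorts the vertices by their neighborhoods in a set of logarithmic size, after which the search for a $k$-clique splits into two independent searches. The resulting theorem is slightly stronger, as it saves the full factor $(\log n)^{k-3}$, and the same reduction also works for listing.
\end{abstract}

\section{Introduction}

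The $k$-Clique problem asks whether an $n$-vertex graph has $k$ pairwise adjacent vertices. Here $k\ge3$ is a constant, so exhaustive search takes time $O(n^k)$. Fast matrix multiplication gives a polynomial speedup for Triangle Detection ($k=3$), and a reduction of Ne\v{s}et\v{r}il and Poljak~\cite{NP} carries it over to every~$k$. A long line of work asks how much can be saved by \emph{combinatorial} algorithms, an informal term for those that avoid the algebraic cancellations behind fast matrix multiplication.

\paragraph{Previous Combinatorial Bounds.}
Up to $\log\log n$ factors, the savings for triangles grew from $\log^2 n$ with the Four-Russians method~\cite{ADKF} to $\log^{2.25}n$ (Bansal and Williams~\cite{BW}), $\log^3 n$ (Chan~\cite{Chan}) and $\log^4 n$ (Yu~\cite{Yu}). The Ne\v{s}et\v{r}il--Poljak reduction preserves these savings but does not increase them with~$k$. Vassilevska~\cite{Vas} saved $\log^{k-1}n$ by a direct algorithm. Abboud, Fischer and Shechter~\cite{AFS} combined both advantages. Their main theorem turns a triangle algorithm with running time $O(n^3(\log n)^a(\log\log n)^b)$, for any reals $a,b$, into a $k$-clique algorithm with running time
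\begin{equation}\label{eq:old}
O\bigl(n^k(\log n)^{a-(k-3)}(\log\log n)^{b+k-3}\bigr).
\end{equation}

\subsection{Our Results}

We give a simpler proof of that theorem, which also removes a factor of $(\log\log n)^{k-3}$ from~\eqref{eq:old}.

\begin{theorem}[From $k$-Clique to Triangle]\label{thm:main}
Fix an integer $k\ge3$ and reals $a,b$. If triangles can be detected combinatorially in time $O(n^3(\log n)^a(\log\log n)^b)$, then $k$-cliques can be detected combinatorially in time
\[
O\bigl(n^k(\log n)^{a-(k-3)}(\log\log n)^{b}\bigr).
\]
\end{theorem}

The reduction consists of sorting, exhaustive search on $O(\log n)$ vertices, and black-box calls to the triangle algorithm. It uses no recursion, no tables of precomputed answers and no word-level parallelism, and its analysis relies on no earlier result.

Yu's algorithm~\cite{Yu} detects triangles in time $O(n^3(\log\log n)^6/(\log n)^4)$. Plugging it in gives the following bound, which appears in~\cite{AFS} with the exponent $k+3$ in place of~$6$.

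\begin{corollary}[$k$-Clique Detection]\label{cor:yu}
For every fixed $k\ge3$, $k$-cliques can be detected combinatorially in time $O(n^k(\log\log n)^6/(\log n)^{k+1})$.
\end{corollary}

Since the reduction assigns every clique to exactly one subproblem, it extends to listing. Below, $t$ denotes the number of triangles or $k$-cliques in the input.

\begin{theorem}[From $k$-Clique Listing to Triangle Listing]\label{thm:list}
Fix an integer $k\ge3$ and reals $a,b$. If all triangles can be listed combinatorially in time $O(n^3(\log n)^a(\log\log n)^b+t)$, then all $k$-cliques can be listed combinatorially in time $O(n^k(\log n)^{a-(k-3)}(\log\log n)^b+t)$.
\end{theorem}

\paragraph{Related Work.}
Abboud, Fischer, Kelley, Lovett and Meka~\cite{AFKLM} detect triangles combinatorially in time $n^3/2^{\Omega((\log n)^{1/7})}$, and Cui, Liu and Woodruff~\cite{CLW} recently improved this to $n^3/2^{\Omega(\sqrt{\log n})}$. Combined with~\cite{NP}, either algorithm beats every polylogarithmic saving for $k$-Clique, so Corollary~\ref{cor:yu} is not a new record. This is also a second route to the conclusion of Theorem~\ref{thm:main}, but a much longer one, through regularity decompositions and density increments. Our contribution is the short proof.

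\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and compares our argument with earlier ones. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:list} in Section~\ref{sec:list}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and hidden constants may depend on $k$, $a$ and $b$. Graphs are undirected and stored as adjacency matrices on a word RAM with $\Theta(\log n)$-bit words. We write $N(v)$ for the neighborhood of $v$ and $G[U]$ for the subgraph induced by $U$.

As usual, we take the input to be a $k$-partite graph $G=(V_1,\dots,V_k,E)$ with $n$ vertices in total, so a $k$-clique has one vertex in each part. To bring an arbitrary graph into this form, order its vertices, make $k$ copies of each, and for $i<j$ join the $i$-th copy of $u$ to the $j$-th copy of $v$ whenever $uv$ is an edge and $u<v$. The $k$-cliques of the two graphs are in bijection.

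\subsection{Overview of Previous Techniques}

\subsubsection{The Divide-and-Conquer Reduction.}
The proof in~\cite{AFS} lowers $k$ by one at a time. Call a vertex of one fixed part heavy if its neighborhood contains at least an $\alpha$-fraction of the $(k-1)$-tuples from the other parts. If there is a heavy vertex, the algorithm searches its neighborhood exhaustively, splits the other parts into neighbors and non-neighbors, and recurses on $2^{k-1}-1$ subproblems. Otherwise it solves an unbalanced $(k-1)$-clique instance for each vertex of the fixed part. The analysis bounds the decay of volume down the recursion tree and treats very small neighborhoods separately. It then balances $\alpha$ against the recursion depth, which gives $\alpha=\Theta(\log\log n/\log n)$.

From that proof we keep the idea of splitting along the neighborhoods of $\Theta(\log n)$ vertices. There, the vertices are chosen adaptively so that the split makes the \emph{remaining} vertices cheap. We choose them arbitrarily and use the split to handle the \emph{chosen} vertices all at once, so degrees play no role.

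\subsubsection{Other Ingredients.}
Exploiting the fact that a block of logarithmic size has few subsets is the idea behind the Four-Russians method~\cite{ADKF}, which was applied to $k$-Clique in~\cite{Vas}. The form closest to ours is the Mailman algorithm of Liberty and Zucker~\cite{LZ}, which merges the identical columns of a matrix with logarithmically many rows. Running a triangle algorithm on triples of vertex groups is also standard. See Vassilevska Williams and Williams~\cite{VWW}, and Czumaj and Lingas~\cite{CL}, who form the groups by sorting vertices by weight.

\section{Combinatorial Log-Shaves for \boldmath$k$-Clique by Sorting}\label{sec:main}

For a vertex set $S$, an \emph{$S$-group} is a nonempty set of at most $\lceil\sqrt n\,\rceil$ vertices that all have the same neighbors in $S$.

\medskip\noindent
\textbf{Observation (Few Groups).}
\emph{If $|S|\le\frac12\log n$, then any vertex set $U$ can be partitioned into at most $2\sqrt n$ $S$-groups in time $O(n\log^2 n)$.}

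\begin{proof}
Sort the vertices $u\in U$ by the $|S|$-bit string that describes $N(u)\cap S$. This gives at most $2^{|S|}\le\sqrt n$ classes of vertices with equal strings. Cut each class into groups of size exactly $\lceil\sqrt n\,\rceil$ and at most one smaller group. Altogether there are at most $\sqrt n$ groups of each kind. \qed
\end{proof}

The idea is easiest to see for $k=4$. The obvious reduction spends one triangle detection on each vertex of $V_4$. Instead, take a block $S$ of $\Theta(\log n)$ vertices of $V_4$ and partition $V_1,V_2,V_3$ into $S$-groups. Within a triple of groups, either every triangle extends to a $4$-clique through $S$ or none does. So one small triangle detection per triple settles the entire block. Together these calls cost about as much as a single call on $n$ vertices, and there are only $O(n/\log n)$ blocks. For larger $k$ we take one block from each of $V_4,\dots,V_k$.

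\begin{proof}[of Theorem~\ref{thm:main}]
We may assume that $k\ge4$ and $n\ge4^k$. Let $s=\lfloor(\log n)/(2k)\rfloor$, and split each of $V_4,\dots,V_k$ arbitrarily into at most $\lceil n/s\rceil$ blocks of size at most~$s$. For every choice of blocks $S_4\subseteq V_4,\dots,S_k\subseteq V_k$, perform the following \emph{round}.
\begin{enumerate}
\item Let $S=S_4\cup\dots\cup S_k$, so that $|S|\le\frac12\log n$. Partition each of $V_1,V_2,V_3$ into $S$-groups using the observation.
\item For every triple of groups $A_1\subseteq V_1$, $A_2\subseteq V_2$, $A_3\subseteq V_3$, pick arbitrary vertices $u_i\in A_i$ and let $W=S\cap N(u_1)\cap N(u_2)\cap N(u_3)$.
\begin{enumerate}
\item[a.] Search $G[W]$ exhaustively for a $(k-3)$-clique.
\item[b.] If there is one, run the triangle algorithm on $G[A_1\cup A_2\cup A_3]$, and return YES if it reports a triangle.
\end{enumerate}
\end{enumerate}
If no round returns YES, return NO.

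\medskip\noindent\emph{Correctness.}
The products $A_1\times A_2\times A_3\times S_4\times\dots\times S_k$, over all rounds and all triples of groups, partition $V_1\times\dots\times V_k$. Let $(v_1,\dots,v_k)$ lie in one such product. For $i\le3$, the vertices $v_i$ and $u_i$ have the same neighbors in $S$, so $W$ is the set of common neighbors of $v_1,v_2,v_3$ in $S$. Therefore
\begin{equation}\label{eq:split}
(v_1,\dots,v_k)\text{ is a clique}\iff
\begin{cases}
(v_1,v_2,v_3)\text{ is a triangle, and}\\
(v_4,\dots,v_k)\text{ is a clique in }G[W].
\end{cases}
\end{equation}
The two conditions involve disjoint coordinates. Hence the product contains a $k$-clique exactly when steps 2a and 2b both succeed.

\medskip\noindent\emph{Running Time.}
A round has at most $(2\sqrt n)^3$ triples of groups. For each triple, computing $W$ and searching it takes time $O(s^{k-3})$, and writing down $G[A_1\cup A_2\cup A_3]$ takes time $O(n)$. Pad this graph with isolated vertices to size $m=3\lceil\sqrt n\,\rceil$. Since $\log m=\Theta(\log n)$ and $\log\log m=\Theta(\log\log n)$, the triangle algorithm takes time $O(n^{3/2}(\log n)^a(\log\log n)^b)$, whatever the signs of $a$ and $b$. This bound dominates the other work on the triple. Thus a round, including step~1, takes time $O(n^3(\log n)^a(\log\log n)^b)$. Multiplying by the number of rounds, which is at most $\lceil n/s\rceil^{k-3}=O((n/\log n)^{k-3})$, proves the theorem. \qed
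\end{proof}

\begin{remark}
The reduction is deterministic, and it also preserves bounds on expected time. It can even use a Monte Carlo triangle algorithm, with error at most $1/10$ say, by means of the standard random-walk test for noisy queries (cf.~\cite{FRPU}). In step~2b, repeat the call independently until the number of positive answers minus the number of negative ones reaches $-1$ (move on) or $\lceil k\log n\rceil$ (return YES). By the gambler's ruin bounds, a triangle-free instance takes $O(1)$ expected calls and is accepted with probability at most $9^{-k\log n}\le n^{-3k}$. An instance with a triangle takes $O(\log n)$ expected calls and is accepted with probability at least $8/9$. We test at most $n^k$ instances, and in expectation $O(1)$ of them contain a triangle. So the time bound holds in expectation, and the error probability is at most $1/9$.
\end{remark}

\section{Combinatorial Log-Shaves for \boldmath$k$-Clique Listing}\label{sec:list}

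\begin{proof}[of Theorem~\ref{thm:list}]
Run the same algorithm with two changes. In step~2a, collect the list $L$ of all $(k-3)$-cliques in $G[W]$. In step~2b, if $L$ is nonempty, list the triangles of $G[A_1\cup A_2\cup A_3]$, output each of them together with each member of $L$, and continue. The products partition $V_1\times\dots\times V_k$, so by~\eqref{eq:split} the output consists of all $k$-cliques, each exactly once. Every listed triangle produces at least one output, so the output-dependent costs of all calls add up to $O(t)$. The remaining costs are as before. \qed
\end{proof}

For example, the deterministic algorithm of~\cite{AFKLM} enumerates triangles with constant delay after $n^3(\log\log n)^{O(1)}/(\log n)^6$ preprocessing time. By Theorem~\ref{thm:list}, all $k$-cliques can therefore be listed combinatorially in time $n^k(\log\log n)^{O(1)}/(\log n)^{k+3}+O(t)$.

\end{document}
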